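\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\pwep}{\mathsf{pwEP}}
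\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A weak Extension Principle for positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, under the Open Colouring Axiom, every positive linear map between coronas of separable nonunital \cstar-algebras is uniquely the sum of a Borel positive map and a positive map with nonmeagre kernel. No multiplicativity is assumed. For $^*$-homomorphisms this is the noncommutative weak Extension Principle of Vignati and Yilmaz. Under the same axiom we describe the positive operators on $\ell_\infty/c_0$, show that the Calkin algebra has no faithful positive map into an abelian corona, and show that a tensor product of $n+1$ coronas has no faithful positive map into the minimal tensor product of $n$ coronas.
\end{abstract}
\maketitle

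\section{Introduction}

The corona of a nonunital \cstar-algebra $A$ is the quotient $\cQ(A)=\cM(A)/A$ of its multiplier algebra. The algebra $\ell_\infty/c_0$, the algebras of continuous functions on \v Cech--Stone remainders, and the Calkin algebra $\cQ(H)$ all arise in this way. When $A$ is separable, the closed balls of $\cM(A)$ are Polish spaces in the strict topology. One can then ask whether a map between two coronas is induced by a Borel map between the multiplier algebras.

For $^*$-homomorphisms the answer depends on the axioms of set theory. The Continuum Hypothesis $\CH$ produces automorphisms of $\ell_\infty/c_0$ and of $\cQ(H)$ which are not Borel (\cite{Ru}, \cite{PW}). Forcing axioms rule these out (\cite{Ve}, \cite{FaCalkin}), and make every isomorphism between coronas of separable algebras Borel (\cite{MV}, \cite{Vi}). For maps which are not invertible the right statement is a weak Extension Principle, first formulated by Farah in the zero-dimensional abelian case (\cite{FaAQ}). Vignati and Yilmaz proved its noncommutative form in \cite{VY}: under the Open Colouring Axiom $\OCA$ and Martin's Axiom, a $^*$-homomorphism between coronas of separable algebras is the direct sum of a Borel one and one with nonmeagre kernel. The subject is surveyed in \cite{FGVV}.

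These theorems need the map to respect products, or at least orthogonality. Even the linear lifting theorem of \cite{MV} assumes that a system of coordinates is preserved. Conditional expectations, compressions, Markov operators and the slices of a map into a tensor product do nothing of the kind: they are merely positive. For linear operators on $\ell_\infty/c_0$, Dow used the Proper Forcing Axiom to exclude certain extension operators (\cite{DowPFA}), and Koszmider and Rond\'on described fragments of certain automorphisms under forcing axioms (\cite{KR}). We know of no global lifting theorem in this setting. Our main result is that positivity is enough for one.

Let $\pi$ denote the quotient map onto a corona, and view maps on $\cQ(A)$ as maps on $\cM(A)$ which vanish on $A$. Fix an approximate identity $(e_m)$ of positive contractions in $A$ with $e_{m+1}e_m=e_m$. The first two notions below are those of \cite[Definitions 2.4 and 2.6]{VY}, read for positive maps.

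\begin{definition}\label{def:pwep}
Let $A$ and $B$ be separable nonunital \cstar-algebras and let $\theta\colon\cQ(A)\to\cQ(B)$ be bounded and linear.
\begin{enumerate}
\item $\theta$ is \emph{Borel} if $\{(x,y)\in\cM(A)\times\cM(B)\mid\theta(x)=\pi(y)\}$ is strictly Borel on bounded sets.
\item A positive $\theta$ has \emph{nonmeagre kernel} if for all $n_0<n_1<\cdots$ there is an infinite $L\subseteq\N$ with $\theta(\sum_{k\in L}(e_{n_{k+1}}-e_{n_k}))=0$.
\end{enumerate}
The \emph{positive weak Extension Principle} $\pwep$ asserts that every positive linear map between coronas of separable nonunital \cstar-algebras has the form $\theta_1+\theta_0$, where $\theta_1$ is positive and Borel, and $\theta_0$ is positive with nonmeagre kernel.
\end{definition}

\begin{theoremi}\label{thm:main}
Assume $\OCA$. Then $\pwep$ holds. The decomposition $\theta=\theta_1+\theta_0$ is unique, and if $\theta$ is completely positive then so are $\theta_1$ and $\theta_0$.
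\end{theoremi}

The main theorem of \cite{VY} is a special case (Corollary~\ref{cor:hom}). The proof uses none of the earlier lifting theorems. Two concrete consequences are the following.

\begin{theoremi}\label{thm:concrete}
Assume $\OCA$.
\begin{enumerate}
\item Every positive operator on $\ell_\infty/c_0$ is the sum of a positive operator with nonmeagre kernel and an operator induced by a nonnegative matrix with bounded row sums and finitely supported rows and columns.
\item Every positive linear map from $\cQ(H)$ into the corona of a separable abelian \cstar-algebra vanishes on some nonzero projection.
\end{enumerate}
\end{theoremi}

Positive maps also give access to tensor products of coronas, which the methods of \cite{VY} reach only when the target has a single factor (see \cite[\S5]{VY}). The point is that the slices of a $^*$-homomorphism into a tensor product are positive, although they are not multiplicative.

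\begin{theoremi}\label{thm:tensor}
Assume $\OCA$. Let $m>n\geq1$, and let $A_1,\dots,A_m$ and $B_1,\dots,B_n$ be separable nonunital \cstar-algebras. Let $\theta$ be a positive linear map from any \cstar-tensor product of $\cQ(A_1),\dots,\cQ(A_m)$ into the minimal tensor product of $\cQ(B_1),\dots,\cQ(B_n)$. Then there are nonzero positive $x_j\in\cQ(A_j)$ such that $\theta(x_1\otimes\cdots\otimes x_m)=0$.
\end{theoremi}

In particular, under $\OCA$ the minimal tensor power $\cQ(H)^{\otimes m}$ embeds into $\cQ(H)^{\otimes n}$ only if $m\leq n$. The case of injective $^*$-homomorphisms with $n=1$ is \cite[Proposition 5.5]{VY}. For $^*$-homomorphisms between powers of $\ell_\infty/c_0$ one recovers Just's theorem that $(\omega^*)^{n+1}$ is consistently not a continuous image of $(\omega^*)^n$ (\cite{Just}).

The usual proofs of lifting theorems cut a lifting down by the image of a projection. A positive map offers nothing to cut with, so we use the order instead. Suppose that $x$ lives on a set $T$ of coordinates and $w$ extends $x$ to a larger set $S$. Then $\theta(w)$ lies between $\theta(x)$ and $\theta(x)+\theta(u_{S\setminus T})$, where $u_{S\setminus T}$ is the unit of the added coordinates. A colouring based on these inequalities yields a continuous lifting on some $T\subseteq S$, with error bounded by a multiple of $\theta(u_{S\setminus T})$. This error need not be small. However, along a decreasing chain of $N$ sets the errors have bounded sum, so the average of the $N$ liftings has error $O(1/N)$.

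Around this step we use known devices. Tree-like families, the passage from countably many Borel functions to one, and stabilisers come from the work of Shelah, Just, Veli\v ckovi\'c and Farah (see \cite{Ve} and \cite[Chapter 3]{FaAQ}). The auxiliary parameters in Lemma~\ref{lem:frame} are Moore's trick (\cite{Mo}), in the form used by De Bondt, Farah and Vignati (\cite{DFV}). The colouring in Proposition~\ref{prop:g} is the standard one for coherent families (\cite[\S8]{To}).

Uniqueness is proved in \S\ref{S.principle} and existence in \S\ref{S.proof}. Theorem~\ref{thm:concrete} is proved in \S\ref{S.consequences}, and Theorem~\ref{thm:tensor} in \S\ref{S.dimension}.

\section{The positive weak Extension Principle}\label{S.principle}

Throughout, $A$ and $B$ are separable and nonunital. Besides $(e_m)$ we fix an approximate identity $(f_m)$ of $B$ of the same kind, with $e_0=0$ and $f_0=0$. Multiplier algebras carry the strict topology, and infinite sums are strict limits of bounded partial sums. We use the following standard facts.

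\begin{enumerate}[label=(F\arabic*)]
\item On bounded sets, multiplication and the continuous functional calculus of self-adjoint elements are strictly continuous. The positive cone is closed, and $y\mapsto\norm{\pi(y)}=\lim_j\norm{y(1-f_j)}$ is Borel.

\item\label{F.null} Say that $z\in A$ is \emph{supported on $(m,n]$} if $e_mz=ze_m=0$ and $e_nz=ze_n=z$. If such a $z$ is a positive contraction, then $z\leq e_n-e_m$. Call a sequence in $A$ \emph{null} if it is bounded and tends strictly to $0$. A null sequence has a subsequence which is a norm-summable perturbation of a sequence supported on disjoint intervals. Along any further subsequence, $\sum z_k$ converges and $\norm{\pi(\sum z_k)}=\limsup\norm{z_k}$.

\item\label{F.qc} Let $\mathcal K\subseteq\cM(A)$ be bounded and strictly compact. One can recursively choose convex combinations $h_1,h_2,\dots$ of the $e_m$, each involving only indices that are as large as desired and larger than those used before, with the following property. Put $h_0=0$ and $c_t=(h_{t+1}-h_t)^{1/2}$. Then
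\[
x-\sum_tc_txc_t\in A\qquad\text{for all }x\in\mathcal K.
\]
This is the theory of quasicentral approximate identities (\cite{Arv}), applied in $\cM(C(\mathcal K)\otimes A)$. We have $\norm{\sum c_ty_tc_t}\leq\sup\norm{y_t}$. Separating even and odd $t$ shows that, modulo $A$, each multiplier is a sum of two series whose terms are supported on disjoint intervals.

\item\label{F.dst} Analytic sets have the Baire property and are closed under the quantifier `for comeagre many'. An analytic relation has a Baire measurable uniformisation. A Baire measurable map between Polish spaces is continuous on a comeagre set. See \cite[21.6, 29.22, 18.1, 8.38]{Ke}.

\item\label{F.nm} Call a family of subsets of $\N$ \emph{nonmeagre} if, for each partition of $\N$ into finite intervals, some member contains infinitely many of the intervals. If a countable union of families is nonmeagre, so is one of them. For ideals containing the finite sets this is topological nonmeagreness, and it passes to finite intersections (\cite[\S3.10]{FaAQ}). Hence an analytic subset of $\mathcal P(\N)$ which includes such an ideal and is invariant under finite changes is comeagre. In particular it contains two complementary sets.
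\end{enumerate}

We use $\OCA$ in Todor\v cevi\'c's form. If $\cX$ is separable and metrisable and $K$ is an open set of unordered pairs from $\cX$, then either some uncountable subset of $\cX$ has all its pairs in $K$, or $\cX$ is a countable union of sets with no pair in $K$. This axiom implies $\mathfrak b>\aleph_1$ (\cite[\S8]{To}).

Call a bounded linear map $\phi$ on $\cQ(A)$ \emph{singular} if for all $n_0<n_1<\cdots$ there is an infinite $L$ such that $\phi(\sum_{k\in L}z_k)=0$ for every bounded sequence with $z_k$ supported on $(n_k,n_{k+1}]$. By \ref{F.null}, a positive map with nonmeagre kernel is singular, and so are its matrix amplifications.

\begin{lemma}\label{lem:unique}
A bounded linear map $\cQ(A)\to\cQ(B)$ has at most one decomposition as the sum of a Borel map and a singular map.
\end{lemma}

\begin{proof}
Let $\phi_1+\phi_0=\phi_1'+\phi_0'$ be two such decompositions. By \ref{F.qc} it is enough to compare $\phi_1$ and $\phi_1'$ on $x=\sum z_k$, where the $z_k$ are supported on disjoint intervals. Put $x_S=\sum_{k\in S}z_k$. The sets $S$ such that $\phi_0$ and $\phi_0'$ kill $x_R$ for all $R\subseteq S$ form a nonmeagre ideal. This ideal is included in the analytic set $\{S\mid\phi_1(x_S)=\phi_1'(x_S)\}$. By \ref{F.nm} the latter contains two complementary sets, so $\phi_1(x)=\phi_1'(x)$.
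\end{proof}

\begin{remark}
\begin{enumerate}
\item The summand $\theta_0$ cannot be dropped. If $\omega$ is a state on $\cQ(A)$, then $x\mapsto\omega(x)1$ has nonmeagre kernel, so it is not Borel. There are even surjective $^*$-homomorphisms with nonmeagre kernel (\cite{DowCopy}).
\item All three theorems fail under $\CH$. For Theorem~\ref{thm:main} and Theorem~\ref{thm:concrete}(1), take a non-Borel automorphism of $\ell_\infty/c_0$. For Theorem~\ref{thm:concrete}(2), Parovi\v cenko's theorem maps $\omega^*$ onto the state space of $\cQ(H)$, which gives an order embedding of $\cQ(H)$ into $\ell_\infty/c_0$. For Theorem~\ref{thm:tensor}, every \cstar-algebra of density $\aleph_1$ embeds into $\cQ(H)$ by \cite{FHV}.
\end{enumerate}
\end{remark}

\section{Proving the \texorpdfstring{$\pwep$}{pwEP}}\label{S.proof}

In this section we assume $\OCA$ and fix a positive linear map $\theta\colon\cQ(A)\to\cQ(B)$ with $\norm\theta\leq1$. We first lift $\theta$ on sparse families of elements. We then merge these local liftings into one function $g\colon A_{\rm sa}\to B_{\rm sa}$, from which we build $\theta_1$.

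\begin{notation}\label{not:frame}
Let $\D$ be a countable set of nonzero positive contractions of $A$, each supported on some interval. We require that, for all $m<n$, the set $\D$ contains a dense subset of the nonzero positive contractions supported on $(m,n]$. For $z\in\D$ let $\nu(z)$ be the largest $m$ with $e_mz=0$.

A \emph{frame} is a sequence of finite sets $Z_k\subseteq\D$, together with integers $m_0<n_0<m_1<n_1<\cdots$, such that the elements of $Z_k$ are supported on $(m_k,n_k]$. For $T\subseteq\N$ put
\[
X_T=\prod_{k\in T}(Z_k\cup\{0\})\quad\text{and}\quad u_T=\sum_{k\in T}(e_{n_k}-e_{m_k}).
\]
The space $X_T$ is compact and metrisable. We identify each of its points with the sum of its coordinates, so that $0\leq x\leq u_T\leq1$ for $x\in X_T$.

Until the end of Lemma~\ref{lem:local} we fix a frame, disjoint finite sets $L_l\subseteq\N$ with $|L_l|\to\infty$, called \emph{levels}, and a nonprincipal ultrafilter $\cU$ on the set of levels. A set $T\subseteq\bigcup_lL_l$ is \emph{wide} if $|T\cap L_l|\to\infty$ as $l$ runs through some member of $\cU$. A wide set can be split into two wide sets, and it stays wide when finitely many points are removed.
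\end{notation}

\begin{lemma}\label{lem:pattern}
Let $T$ be wide and let $G\subseteq X_T$ be comeagre in some nonempty open set. Then there are a wide $T'\subseteq T$ and $b\in X_{T\setminus T'}$ with $b+X_{T'}\subseteq G$.
\end{lemma}

\begin{proof}
After fixing finitely many coordinates, we may assume that $G$ contains the intersection of a decreasing sequence of dense open sets $G_i$. Recursively choose consecutive finite intervals $J_i$ of levels, and values $b_i$ for the coordinates in these levels, such that every point extending $b_i$ lies in $G_i$. This is possible because there are only finitely many choices on the earlier levels. One of $\bigcup_iJ_{2i}$ and $\bigcup_iJ_{2i+1}$ belongs to $\cU$. Leave these levels free, and use the values $b_i$ on the others.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:sandwich}
Let $S$ be wide and $\e>0$. There are a wide $T\subseteq S$ and a continuous map $F$ from $X_T$ to the self-adjoint contractions of $\cM(B)$ such that
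\[
\pm\big(\pi(F(x))-\theta(x)\big)\leq6\,\theta(u_{S\setminus T})+4\e\qquad\text{for all }x\in X_T.
\]
\end{lemma}

\begin{proof}
Choose $\Lambda\in\cU$ and integers $p_l\to\infty$, for $l\in\Lambda$, such that $S\cap L_l$ contains disjoint sets $S_{l,t}$ of size $p_l$, indexed by $t\in2^{p_l}$. For $r\in2^\N$ put
\[
T_r=\bigcup_{l\in\Lambda}S_{l,r\restriction p_l}.
\]
Each $T_r$ is wide. If $r\neq r'$, then $T_r\cap T_{r'}$ is finite and depends only on the longest common initial segment $r\wedge r'$. Choose positive contractions $a(x)$ and $d(r)$ in $\cM(B)$ lifting $\theta(x)$ and $\theta(u_{S\setminus T_r})$, for $x\in X_S$ and $r\in2^\N$.

\smallskip
\noindent\emph{Step 1: a colouring.}
Let $\cX=\{(r,x)\mid x\in X_{T_r}\}$, with the topology induced by $(r,x)\mapsto(r,x,a(x),d(r))$. Put $\{(r,x),(r',x')\}$ in $K$ if $r\neq r'$, the points $x$ and $x'$ agree on $T_r\cap T_{r'}$, and at least one of the inequalities
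\begin{equation}\label{eq:two}
a(x)\leq a(x')+d(r')+\e,\qquad a(x')\leq a(x)+d(r)+\e
\end{equation}
fails. The set $K$ is open.

Suppose that $\mathcal H\subseteq\cX$ is uncountable with all its pairs in $K$. The second coordinates of its members have a common extension $w\in X_S$. For $\xi=(r,x)\in\mathcal H$ we have $x\leq w\leq x+u_{S\setminus T_r}$. Since $\theta$ is positive, the elements
\[
\beta(\xi)=(a(x)-a(w))_+\quad\text{and}\quad\gamma(\xi)=(a(w)-a(x)-d(r))_+
\]
belong to $B$. Let $P(\xi)$ and $Q(\xi)$ be the corresponding negative parts. For $\xi=(r,x)$ and $\xi'=(r',x')$ in $\mathcal H$ we have
\[
a(x')+d(r')-a(x)=D(\xi,\xi')-E(\xi,\xi'),
\]
where $D(\xi,\xi')=P(\xi)+Q(\xi')\geq0$ and $E(\xi,\xi')=\beta(\xi)+\gamma(\xi')\in B_+$.

As $B$ is separable, there are $\xi\in\mathcal H$ and $\xi_i\in\mathcal H\setminus\{\xi\}$ such that $\xi_i\to\xi$, while $\beta(\xi_i)\to\beta(\xi)$ and $\gamma(\xi_i)\to\gamma(\xi)$ in norm. The quantity
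\[
\norm{(D+\e)^{-1/2}E(D+\e)^{-1/2}}
\]
is continuous when the positive element $D$ varies strictly in a bounded set and $E\in B$ varies in norm. At $(\xi,\xi)$ it is less than $1$, because there $D-E=d(r)\geq0$. So for large $i$ we have $E\leq D+\e$ at both $(\xi,\xi_i)$ and $(\xi_i,\xi)$. These are the inequalities \eqref{eq:two}, a contradiction.

By $\OCA$, we can write $\cX=\bigcup_n\cX_n$, where no $\cX_n$ has a pair in $K$.

\smallskip
\noindent\emph{Step 2: closed relations with small sections.}
Put $Y_n^r=\{x\mid(r,x)\in\cX_n\}$. Let $s$ be a choice of values for finitely many coordinates. Let $R_{n,s}$ be the set of all $r$ such that these coordinates lie in $T_r$ and $Y^r_n$ is dense in the cylinder $[s]\subseteq X_{T_r}$. By second countability, all but countably many $r$ have the following property: whenever $r\in R_{n,s}$, there are $r_i\in R_{n,s}\setminus\{r\}$ with $d(r_i)\to d(r)$. Fix such an $r$.

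If $r\in R_{n,s}$, let $\Gamma_{n,s}$ be the closure of $\{(x,a(x))\mid x\in Y_n^r\cap[s]\}$. We claim that
\begin{equation}\label{eq:section}
(x,y),(x,y')\in\Gamma_{n,s}\quad\Longrightarrow\quad y-y'\leq2d(r)+2\e.
\end{equation}
Fix $i$, and suppose that $x_1,x_2\in Y^r_n\cap[s]$ agree on the finite set $T_r\cap T_{r_i}$. By density, some $x_3\in Y_n^{r_i}$ agrees with both on that set. Since $\cX_n$ has no pair in $K$,
\[
a(x_1)\leq a(x_3)+d(r_i)+\e\leq a(x_2)+d(r)+d(r_i)+2\e.
\]
Let $(x_1,a(x_1))\to(x,y)$ and $(x_2,a(x_2))\to(x,y')$, and then let $i\to\infty$. This proves \eqref{eq:section}.

The points of $Y_n^r$ outside the interior of its closure form a nowhere dense set. So for comeagre many $x\in X_{T_r}$, the pair $(x,a(x))$ lies in some $\Gamma_{n,s}$. Enumerate these closed sets as $\Gamma_0,\Gamma_1,\dots$, with repetitions if necessary.

\smallskip
\noindent\emph{Step 3: a single function.}
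By Lemma~\ref{lem:pattern}, there are a wide $C_0\subseteq T_r$ and $b_0\in X_{T_r\setminus C_0}$ such that $(x,a(x))\in\bigcup_j\Gamma_j$ for all $x\in b_0+X_{C_0}$.

Suppose that a wide $C_j$ and $b_j\in X_{T_r\setminus C_j}$ are given. Split $C_j$ into wide sets $T$ and $C$, and put $\Delta=\theta(u_{S\setminus T})$. For $x\in X_T$ consider the analytic set
\[
W_x=\{w\in X_C\mid\exists y\ [(b_j+x+w,y)\in\Gamma_j\text{ and }0\leq\pi(y)-\theta(x)\leq\Delta]\}.
\]
If $x'=b_j+x+w$ and $(x',a(x'))\in\Gamma_j$, then $w\in W_x$, because $0\leq b_j+w\leq u_{S\setminus T}$. Suppose that some $W_x$ is not comeagre. Applying Lemma~\ref{lem:pattern} to its complement, we find a wide $C_{j+1}\subseteq C$ and an extension $b_{j+1}$ of $b_j+x$ such that $(x',a(x'))\notin\Gamma_j$ for all $x'\in b_{j+1}+X_{C_{j+1}}$. This cannot happen for every $j$, since the decreasing compact sets $b_j+X_{C_j}$ have a common point.

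Hence at some stage $j$ all the sets $W_x$ are comeagre. Let $R$ be the set of pairs $(x,v)$, with $x\in X_T$ and $v\in\cM(B)$ a positive contraction, such that for comeagre many $w\in X_C$ there is $y$ with
\[
(b_j+x+w,y)\in\Gamma_j\quad\text{and}\quad0\leq\pi(y-v)\leq\Delta.
\]
The relation $R$ is analytic and contains every $(x,a(x))$. If $(x,v)$ and $(x,v')$ are in $R$, choose one $w$ which works for both. As $\pi(d(r))\leq\Delta$, \eqref{eq:section} gives $\pi(v-v')\leq3\Delta+2\e$. Thus a Baire measurable uniformisation $F_0$ of $R$ satisfies
\[
\pm(\pi(F_0(x))-\theta(x))\leq3\Delta+2\e.
\]
By \ref{F.dst} and Lemma~\ref{lem:pattern}, $F_0$ is continuous on a set $b+X_{T'}$ with $T'\subseteq T$ wide. Since $\Delta\leq\theta(u_{S\setminus T'})$, the set $T'$ and the map $F(x)=F_0(b+x)-F_0(b)$ are as required.
\end{proof}

\begin{definition}
Let $(z_k)$ and $(y_k)$ be null sequences in $A$ and $B$. The pair $(z_k,y_k)$ is \emph{$\e$-exact} if every infinite set of indices has an infinite subset $S$ such that, for all infinite $R\subseteq S$, the two series below converge and
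\[
\Big\lVert\theta\Big(\sum_{k\in R}z_k\Big)-\pi\Big(\sum_{k\in R}y_k\Big)\Big\rVert\leq\e.
\]
The pair is \emph{exact} if it is $0$-exact.
\end{definition}

The following properties are immediate from \ref{F.null} and diagonalisation.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Exact pairs form a linear space, and errors add when pairs are added. A pair which is $\e$-exact for all $\e>0$ is exact.
\item\label{E2} If $(z_k,y_k)$ is $\e$-exact, then $\limsup\norm{y_k}\leq\e+\limsup\norm{z_k}$. Every pair of null sequences is $\e$-exact for $\e=\limsup\norm{z_k}+\limsup\norm{y_k}$.
\item\label{E3} If $(z_k,y_k)$ is exact and the $z_k$ are positive contractions, then the distance from $y_k$ to the positive contractions of $B$ tends to $0$.
\end{enumerate}

\begin{lemma}\label{lem:local}
For every $\e>0$ there are a wide $T$ and a map $y\colon\bigcup_{k\in T}Z_k\to B$ such that $(z_k,y(z_k))$ is $\e$-exact whenever $z_k\in Z_k$ for $k$ in an infinite subset of $T$.
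\end{lemma}

\begin{proof}
We obtain the error $11\e$, which suffices. Apply Lemma~\ref{lem:sandwich} $N$ times, with $\e/8$ in place of $\e$, to get wide sets $S_0\supseteq\dots\supseteq S_N$ and maps $F_1,\dots,F_N$. We have
\[
\sum_{i=1}^N\theta(u_{S_{i-1}\setminus S_i})\leq\theta(u_{S_0})\leq1.
\]
So if $N\geq12/\e$, the average $F$ of the maps $F_i$ satisfies $\norm{\pi(F(x))-\theta(x)}\leq\e$ on $X_T$, where $T=S_N$.

For $x\in X_T$, let $j_m(x)$ be the least $j$ such that $\norm{(F(x)-F(x'))(1-f_j)}\leq3\e$ for all $x'$ which agree with $x$ on the coordinates $k\geq m$. It is finite, because there are finitely many such $x'$ and each has $\theta(x')=\theta(x)$. The functions $j_m$ are Borel. By Lemma~\ref{lem:pattern} they are all continuous, hence bounded, on a set $b+X_{T'}$ with $T'$ wide.

Replace $T$ by $T'$ and $F(x)$ by $F(b+x)-F(b)$. Now $F(0)=0$, the error of $F$ is at most $2\e$, and there are integers $j(m)\geq m$ such that
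\begin{equation}\label{eq:past}
\norm{(F(x)-F(x'))(1-f_{j(m)})}\leq3\e\quad\text{if $x$ and $x'$ agree on all }k\geq m.
\end{equation}
For $z\in Z_k$ put $y(z)=f_{j(k+1)}F(z)f_{j(k+1)}$, and put $y(0)=0$. By \eqref{eq:past}, $\norm{y(z)-F(z)}\leq6\e$. Since $F$ is continuous, $(y(z_k))$ is null whenever $z_k\in Z_k$.

Let such $z_k$ be given on an infinite set of indices. Using \ref{F.qc} for the compact set $F(X_T)$, choose $h_1,k_1,h_2,k_2,\dots$ in this order, with the $k_t$ increasing in that set, so that for $t\geq1$:
\begin{enumerate}[label=(\alph*)]
\item $F(x)-\sum_sc_sF(x)c_s\in B$ for all $x\in X_T$;
\item $h_{t+1}f_{j(k_t+1)}=f_{j(k_t+1)}$;
\item $\norm{h_ty(z_{k_t})}\leq2^{-t}$;
\item $\norm{(F(x)-F(x'))c_t}\leq2^{-t}$ whenever $x$ and $x'$ agree below $k_{t+1}$.
\end{enumerate}
Let $x=\sum_tx_t$, where $x_t\in\{0,z_{k_t}\}$. Write $\approx_\delta$ for being within $\delta$ in norm. For $t\geq2$,
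\begin{align*}
c_tF(x)c_t&\approx_{2^{-t}}c_tF(x_1+\dots+x_t)c_t\approx_{3\e}c_tF(x_t)c_t\\
&\approx_{6\e}c_ty(x_t)c_t\approx_{2^{1-t}}y(x_t).
\end{align*}
The first step is (d). The second is \eqref{eq:past}, as $f_{j(k_{t-1}+1)}c_t=0$ by (b). The last follows from (b) and (c). Summing over $t$ and using (a), we get $\norm{\pi(F(x)-\sum_ty(x_t))}\leq9\e$.
\end{proof}

Any infinite set of indices can be divided into levels, and wide sets are infinite. Hence Lemma~\ref{lem:local} has the following consequence.
\begin{enumerate}[label=(E\arabic*),start=4]
\item\label{E4} Every sequence $(z_k)$ in $\D$ with $\nu(z_k)\to\infty$ has a subsequence which is the first coordinate of an exact pair.
\end{enumerate}
Indeed, take nested subsequences on which $(z_k,y^j_k)$ is $2^{-j}$-exact. By \ref{E2} we can choose increasing indices $k_j$, with $k_j$ in the $j$th subsequence, such that $\norm{y^i_{k_j}-y^j_{k_j}}\leq2^{2-i}$ for $i\leq j$. Then $(z_{k_j},y^j_{k_j})$ is exact.

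We now merge the local liftings.

\begin{definition}
Let $\cA\subseteq\D$. A map $y\colon\cA\to B$ is an \emph{$\e$-chart} if
\[
\limsup_k\norm{y(z_k)-y_k}\leq\e
\]
for every exact pair $(z_k,y_k)$ with $z_k\in\cA$ and $\nu(z_k)\to\infty$.
\end{definition}

The maps given by Lemma~\ref{lem:local} are $\e$-charts, by \ref{E2}. By \ref{E4}, an $\e$-chart $y$ and an $\e'$-chart $y'$ satisfy
\begin{equation}\label{eq:cohere}
\limsup_{\nu(z)\to\infty}\norm{y(z)-y'(z)}\leq\e+\e'
\end{equation}
on their common domain. Consequently, if $\cA$ carries a $2^{-j}$-chart $y_j$ for every $j$, then it carries a $0$-chart: put $y(z)=y_j(z)$, where $j$ tends to infinity slowly enough with $\nu(z)$.

\begin{lemma}\label{lem:frame}
For every frame $(Z_k)$, the set $\bigcup_kZ_k$ carries a $0$-chart.
\end{lemma}

\begin{proof}
Fix $\e>0$. It is enough to find an $11\e$-chart. Let $\cX$ be the set of all $\e$-charts defined on a set $\bigcup_{k\in T}Z_k$. We call $T$ the domain of such a chart, and view $\cX$ as a subspace of $\prod_k(\{*\}\sqcup B^{Z_k})$. Two members of $\cX$ \emph{clash at $k$} if $k$ lies in both domains and they differ by more than $5\e$ at some point of $Z_k$.

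We claim that $\cX$ is a countable union of classes, in each of which there is a finite bound on the number of clashes between two members.

Let $\mathbb E$ be the Polish space of sequences $(E_p)$, where $E_p\subseteq\N$ has size $4^{p+1}$. Define an open set $K$ of pairs from $\cX\times\mathbb E\times2^\N$ as follows. The pair $\{(y,E,r),(y',E',r')\}$ is in $K$ if $r\neq r'$ and, with $p=|r\wedge r'|$, we have $E_q=E_q'$ for $q\leq p$, and $y$ and $y'$ clash at every $k\in E_p$.

Suppose that some uncountable set has all its pairs in $K$. We then have an uncountable $Y\subseteq2^\N$ and charts $y_r$, for $r\in Y$. We also have, for each splitting node $t$ of $Y$, a set $E_t$ of size $4^{|t|+1}$ such that $y_r$ and $y_{r'}$ clash throughout $E_t$ whenever $r\wedge r'=t$. Going through the nodes by length, choose disjoint sets $L_t\subseteq E_t$ with $|L_t|=|t|$.

Call a set $W$ of splitting nodes small if $Y$ is a countable union of sets containing no $r\neq r'$ with $r\wedge r'\in W$. The small sets form a proper ideal which contains the finite sets. Let $\cU$ be an ultrafilter containing no small set. Lemma~\ref{lem:local}, applied with the levels $L_t$ and with $\cU$, gives $y\in\cX$ whose domain $T$ satisfies
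\[
W=\{t\mid T\cap L_t\neq\emptyset\}\in\cU.
\]
By \eqref{eq:cohere}, for each $r$ there is $k(r)$ such that $y_r$ is within $5\e/2$ of $y$ on $Z_k$, for all $k\geq k(r)$ in both domains. Partition $Y$ according to the value $k(r)$. If $r$ and $r'$ lie in the piece with value $k$ and $t=r\wedge r'\in W$, then $\min L_t<k$. There are only finitely many such nodes, and a finite refinement of each piece removes them. So $W$ is small, a contradiction.

By $\OCA$, the space $\cX\times\mathbb E\times2^\N$ is a union of sets $\mathcal H_n$ with no pair in $K$. For each $y\in\cX$, the Baire category theorem gives $n$ and finite sequences $\bar E$ and $t$, of the same length $p$, such that $\{(E,r)\mid(y,E,r)\in\mathcal H_n\}$ is dense in $[\bar E]\times[t]$. Suppose that $y$ and $y'$ have the same data $(n,\bar E,t)$ and clash throughout a set $E_p$ of size $4^{p+1}$. Extending $(\bar E^\frown E_p,t^\frown0)$ and $(\bar E^\frown E_p,t^\frown1)$ gives a pair from $\mathcal H_n$ which is in $K$. This is impossible, and the claim follows.

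The domains of the members of $\cX$ form a nonmeagre family. To see this, merge the sets $Z_k$ along the intervals of a given partition and apply Lemma~\ref{lem:local} to the resulting frame. By \ref{F.nm}, one of our classes, say $\cX'$, also has a nonmeagre family of domains. In particular there is $m$ such that each interval $[m,j]$ lies in the domain of some $y_j\in\cX'$.

Fix a nonprincipal ultrafilter $\mathcal V$ on $\N$. Call a map $Z_k\to B$ \emph{typical} if it is within $5\e$ of $y_j\restriction Z_k$ for $\mathcal V$-most $j$. Define $y$ on each $Z_k$ to be a typical map if one exists, and to be $0$ otherwise. Let $y'\in\cX'$. The number of clashes between $y'$ and $y_j$ is bounded independently of $j$. Hence $y'\restriction Z_k$ is typical for all but finitely many $k$ in the domain of $y'$, and for these $k$ it is within $10\e$ of $y\restriction Z_k$. Every infinite subset of $\N$ has infinite intersection with the domain of some $y'\in\cX'$. Therefore $y$ is an $11\e$-chart.
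\end{proof}

\begin{prp}\label{prop:g}
There is a norm-Borel map $g\colon A_{\rm sa}\to B_{\rm sa}$ such that $\norm{g(z)}\leq\norm z$, $g(z)\geq0$ for $z\geq0$, and $(z_k,g(z_k))$ is exact for every null sequence $(z_k)$ in $A_{\rm sa}$.
\end{prp}

\begin{proof}
Call $\cA\subseteq\D$ \emph{locally finite} if $\nu$ is finite-to-one on $\cA$. For such a set choose $0=m_0<m_1<\cdots$ so that each $z\in\cA$ with $m_k\leq\nu(z)<m_{k+1}$ is supported on $(m_k,m_{k+2}]$. Splitting according to $k$ modulo $3$ divides $\cA$ into three frames. By Lemma~\ref{lem:frame}, $\cA$ carries a $0$-chart. Since $\mathfrak b>\aleph_1$, any $\aleph_1$ locally finite sets are contained, modulo finite sets, in a single one.

Fix $\e>0$. Let $\cX\subseteq(\{*\}\sqcup B)^\D$ be the space of $0$-charts with locally finite domain. Put a pair in $K$ if its members differ by more than $\e$ at some common point.

Suppose that $\aleph_1$ charts have all their pairs in $K$. Take a $0$-chart $y$ whose locally finite domain almost contains all of their domains. By \eqref{eq:cohere}, uncountably many of them are within $\e/2$ of $y$ outside one and the same finite set. As $B$ is separable, two of these are also within $\e$ of each other on that finite set. This is a contradiction.

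By $\OCA$, $\cX$ is a countable union of classes with no pair in $K$. For one of these classes, every locally finite set is almost contained in the domain of a member. Define a map on $\D$ by evaluating, at each point, any member of this class which is defined there, and by using $0$ if there is none. The result is an $\e$-chart. As $\e$ was arbitrary, $\D$ carries a $0$-chart $g_0$. By \ref{E3} and \ref{E4}, we may assume that its values are positive contractions. By \ref{E4}, $(z_k,g_0(z_k))$ is exact whenever $z_k\in\D$ and $\nu(z_k)\to\infty$.

For a nonzero positive contraction $z\in A$, the infimum of $\norm{z-z'}+2^{-\nu(z')}$ over $z'\in\D$ is positive. It tends to $0$ along null sequences. Let $\hat z$ be the first element, in a fixed enumeration of $\D$, for which this quantity is less than twice the infimum. Put $g_1(z)=g_0(\hat z)$ and $g_1(0)=0$. Finally put $g(0)=0$ and
\[
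g(z)=\norm z\,\big(g_1(z_+/\norm z)-g_1(z_-/\norm z)\big).
\]
Exactness can be checked after passing to subsequences on which $\norm{z_k}$ converges. It then follows from \ref{E1} and \ref{E2}.
\end{proof}

By \ref{E1} and \ref{E2}, the map $g$ is asymptotically linear along null sequences. So we can fix $s_1<s_2<\cdots$ such that
\begin{equation}\label{eq:add}
\norm{g(z+z')-g(z)-g(z')}\leq2^{-k}
\end{equation}
for all self-adjoint $z,z'\in A$ of norm at most $4$ with $e_{s_k}z=e_{s_k}z'=0$. Call a sequence $(z_k)_{k\geq1}$ in $A_{\rm sa}$ \emph{admissible} if $e_{s_k}z_k=0$ for all $k$, and $z_I=\sum_{k\in I}z_k$ has norm at most $2$ for every finite interval $I$.

\begin{lemma}\label{lem:sum}
If $(z_k)$ is admissible, then $\sum z_k$ and $\sum g(z_k)$ converge, and $\pi(\sum g(z_k))$ depends only on $\pi(\sum z_k)$.
\end{lemma}

\begin{proof}
The first series clearly converges. Splitting off one term at a time from the left, \eqref{eq:add} gives
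\begin{equation}\label{eq:tele}
\Big\lVert g(z_I)-\sum_{k\in I}g(z_k)\Big\rVert\leq2^{1-\min I}.
\end{equation}
As $\min I\to\infty$, the elements $z_I$ tend strictly to $0$, and hence so do the elements $g(z_I)$. So the second series converges.

Let $(z_k')$ be admissible with $\sum z_k-\sum z'_k\in A$. Put $v_k=\sum_{i\geq k}(z_i-z_i')$. This is a null sequence in $A$ bounded by $4$, and $z_{[k,l)}=z'_{[k,l)}+v_k-v_l$. By \eqref{eq:add} and \eqref{eq:tele},
\[
\Big\lVert\sum_{k\leq i<l}g(z_i)-\sum_{k\leq i<l}g(z_i')-g(v_k)-g(-v_l)\Big\rVert\leq6\cdot2^{-k}.
\]
Let $l\to\infty$ and apply $\pi$. We get $\norm{\pi(\sum g(z_i)-\sum g(z_i'))}\leq6\cdot2^{-k}$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a self-adjoint contraction $x\in\cM(A)$ put
\[
x^{(k)}=(1-e_{s_k+1})x(1-e_{s_k+1})\quad\text{and}\quad z_k(x)=x^{(k)}-x^{(k+1)}.
\]
The sequence $(z_k(x))$ is admissible, and its sum is $x$ modulo $A$. Define
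\begin{equation}\label{eq:theta1}
\theta_1(x)=\pi\Big(\sum_kg(z_k(x))\Big).
\end{equation}
This map is bounded by \eqref{eq:tele}, additive by \eqref{eq:add}, and vanishes on $A$ by Lemma~\ref{lem:sum}. So it extends to a bounded linear map $\cQ(A)\to\cQ(B)$. Each map $x\mapsto z_k(x)$ is continuous from the strict topology to the norm topology. Hence the series in \eqref{eq:theta1} is a Borel lifting, and $\theta_1$ is Borel. Put $\theta_0=\theta-\theta_1$.

We show that $0\leq\theta_1\leq\theta$. By \ref{F.qc}, every positive contraction of $\cQ(A)$ lifts to a sum $x=\sum z_k$ of an admissible sequence of positive elements. By Lemma~\ref{lem:sum}, the positive element $y=\sum g(z_k)$ lifts $\theta_1(x)$. So $\theta_1$ is positive.

Let $y'$ be a self-adjoint lift of $\theta(x)$, and suppose that $\pi(y-y')\not\leq0$. Then there are $\e>0$ and states $\omega_j$ of $B$, extended strictly continuously to $\cM(B)$, with $\omega_j(f_j)=0$ and $\omega_j(y-y')>2\e$. These states tend to $0$ on $B$. Hence there are finite intervals $I_j$ with $\min I_j\to\infty$ and $\omega_j(y-\sum_{k\in I_j}g(z_k))\to0$. By \eqref{eq:tele},
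\[
\omega_j(g(z_{I_j})-y')>\e\quad\text{for large }j.
\]
By exactness we can pass to a subsequence on which the $I_j$ are disjoint and $y''=\sum_jg(z_{I_j})$ lifts $\theta(\sum_jz_{I_j})$. As the terms of $y''$ are positive, $\omega_j(y''-y')>\e$ for large $j$. But $\sum_jz_{I_j}\leq x$, so $\pi(y''-y')\leq0$ and $\limsup\omega_j(y''-y')\leq0$. This contradiction shows that $\theta_0$ is positive.

Next let $(v_k)$ be a null sequence of self-adjoint contractions. By \ref{F.null}, a subsequence is a summable perturbation of an admissible sequence $(z_k)$ supported on disjoint intervals. By exactness and Lemma~\ref{lem:sum}, along a further subsequence we have
\[
\theta\Big(\sum z_k\Big)=\pi\Big(\sum g(z_k)\Big)=\theta_1\Big(\sum z_k\Big).
\]
Thus $\theta_0$ kills the sum of a subsequence of $(v_k)$. Taking $v_k=e_{n_{k+1}}-e_{n_k}$ shows that $\theta_0$ has nonmeagre kernel. The same holds for any other choice of approximate identity.

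Uniqueness is Lemma~\ref{lem:unique}. Finally suppose that $\theta$ is completely positive. The amplification $\theta\otimes\id_n$ is a positive map between the coronas of $M_n(A)$ and $M_n(B)$. It is the sum of the Borel map $\theta_1\otimes\id_n$ and the singular map $\theta_0\otimes\id_n$. By Lemma~\ref{lem:unique}, these are the two positive summands that we have just constructed for it.
\end{proof}

\section{Consequences of the principle}\label{S.consequences}

We first recover \cite[Theorem 1]{VY}.

\begin{corollary}\label{cor:hom}
Assume $\OCA$ and let $\theta\colon\cQ(A)\to\cQ(B)$ be a $^*$-homomorphism. Then $p=\theta_1(1)$ is a projection which commutes with the range of $\theta$, and $\theta_1=p\theta$ and $\theta_0=(1-p)\theta$.
\end{corollary}

\begin{proof}
For $S\subseteq\N$ put $q_S=\sum_{k\in S}(e_{k+1}-e_k)$, and let $S^+$ be the set of natural numbers within distance $1$ of $S$. Then $q_{S^+}q_S=q_S$. The sets $S$ with $\theta_0(q_{S^+})=0$ form a nonmeagre ideal. For each of them,
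\[
\theta_0(1)=\theta_0(1-q_{S^+})\leq\theta(1-q_{S^+})\quad\text{and}\quad\theta_1(q_S)\leq\theta(q_S).
\]
The two upper bounds are orthogonal, so $\theta_0(1)\theta_1(q_S)=0$. This last condition on $S$ is analytic. By \ref{F.nm} it holds for two complementary sets, whence $\theta_0(1)\theta_1(1)=0$. Orthogonal positive elements whose sum is a projection are themselves projections. So $\theta_1$ and $\theta_0$ take values in the corners of $p$ and $1-p$ respectively, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concrete}]
We may assume that $\norm\theta\leq1$, and we use the notation of \S\ref{S.proof}.

(1) Take $A=B=c_0$ and $e_m=1_{[0,m)}$, and identify subsets of $\N$ with their characteristic functions. For $x\subseteq\N$ we have $z_k(x)=x\cap[s_k+1,s_{k+1}]$, so $z_k(x)$ has only finitely many possible values for each $k$. Choose $k(t)\to\infty$ so slowly that $\sum_{k<k(t)}g(z_k(x))(t)\to0$ uniformly in $x$. By \eqref{eq:tele}, we can choose $l(t)>k(t)$ such that $\sum_{k\geq l(t)}g(z_k(x))(t)\leq2^{-t}$ for all $x$. The set function
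\[
x\mapsto\sum_{k(t)\leq k<l(t)}g(z_k(x))(t)
\]
is nonnegative and depends only on the trace of $x$ on a finite interval beyond $s_{k(t)}$. By \eqref{eq:add}, it is additive on disjoint pairs up to an error $\delta_t=2^{1-k(t)}$.

The Kalton--Roberts theorem (\cite{KaRo}) says that a real function on an algebra of sets which vanishes at $\emptyset$ and is additive up to $\delta$ is uniformly within $45\delta$ of an additive one. This gives a signed measure $\mu_t$ on that interval. Its negative part has mass at most $45\delta_t$, and we discard it. The matrix with rows $\mu_t^+$ has the stated properties. By \eqref{eq:theta1}, it induces $\theta_1$ on characteristic functions, and hence everywhere.

(2) Let $A$ be the algebra of compact operators and let $B=C_0(Y)$. Fix $N$. Since $g$ takes null sequences to null sequences, there are distinct vectors $\xi_{k,i}$ from a fixed orthonormal basis, for $k\in\N$ and $i\leq N$, whose rank one projections $p_{k,i}$ satisfy
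\[
\lim_k\norm{g(p_{k,i})g(p_{k,j})}=0\quad\text{for }i\neq j.
\]
Let $z_k$ be the projection onto $\sum_i\xi_{k,i}$. For every $i$ we have $z_k\leq\frac2Np_{k,i}+2\sum_{j\neq i}p_{k,j}$. As $g$ is positive and asymptotically linear,
\[
g(z_k)\leq\tfrac2Ng(p_{k,i})+2\sum_{j\neq i}g(p_{k,j})+o(1).
\]
At each point of $Y$, all but at most one of the functions $g(p_{k,j})$ are $o(1)$, uniformly in the point. Hence $\limsup\norm{g(z_k)}\leq2/N$.

Letting $N$ vary, we obtain orthogonal rank one projections $z_k$ with $\norm{g(z_k)}\to0$. By exactness, $\theta$ kills the sum of a subsequence, which is a projection of infinite rank.
\end{proof}

\section{Dimension phenomena}\label{S.dimension}

In this section $\otimes$ denotes the minimal tensor product. We need a $\ZFC$ lemma which says that, on a suitable infinite set, a map from $\ell_\infty/c_0$ into a tensor product cannot depend nonseparably on two variables at once. It is a linear relative of the theorems of van Douwen and Farah on maps from products (\cite{vD}, \cite{FaDim}), and of Drewnowski's theorem on copies of $\ell_\infty$ in spaces of compact operators (\cite{Dr}).

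\begin{lemma}\label{lem:dim}
Let $C$ and $C'$ be \cstar-algebras and let $\phi\colon\ell_\infty/c_0\to C\otimes C'$ be bounded and linear. There are an infinite $S\subseteq\N$ and separable subalgebras $E\subseteq C$ and $E'\subseteq C'$ such that $(\alpha\otimes\beta)(\phi(1_R))=0$ for all $R\subseteq S$ and all bounded functionals $\alpha$ and $\beta$ which vanish on $E$ and $E'$ respectively.
\end{lemma}

\begin{proof}
Suppose not. Each element of $C\otimes C'$ lies in the tensor product of two separable subalgebras. So we can recursively choose almost disjoint sets $R_\xi$ and functionals $\alpha_\xi$, $\beta_\xi$ of norm $1$, for $\xi<\omega_1$, such that $(\alpha_\xi\otimes\beta_\xi)(\phi(1_{R_\xi}))\neq0$, while $\alpha_\xi\otimes\id$ and $\id\otimes\beta_\xi$ kill $\phi(1_{R_\eta})$ for all $\eta<\xi$.

For some $\e>0$, these nonzero values have modulus greater than $6\e$ along an increasing sequence of indices. Relabel this sequence by $\N$, and make the sets $R_k$ disjoint by finite changes. For $W\subseteq\N$ put
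\[
\mu_{kl}(W)=(\alpha_k\otimes\beta_l)\big(\phi(1_{\bigcup_{j\in W}R_j})\big),\qquad c_{kl}=\mu_{kl}(\{\max(k,l)\}).
\]
Each $\mu_{kl}$ is a bounded finitely additive measure which vanishes below $\max(k,l)$, and $|c_{kk}|>6\e$.

Given finitely many such measures, every infinite set has an infinite subset on which each of them has variation at most $\e$. So after passing to a subsequence we may assume that
\[
|\mu_{kl}(W)-1_W(\max(k,l))\,c_{kl}|\leq\e\quad\text{for all }k,l,W.
\]
Elements of $C\otimes C'$ are limits of finite sums of elementary tensors. Hence, for each $W$, the rows of the matrix $(\mu_{kl}(W))$ form a totally bounded subset of $\ell_\infty$, and so do its columns.

Choose an infinite set $J$ such that the columns of $(\mu_{kl}(\N))$ indexed by $J$ are within $\e$ of each other. For $l<k$ in $J$ we get $|c_{kl}|\geq|c_{kk}|-3\e>3\e$. Let $W$ consist of every second element of $J$. Given $k'<k$ in $W$, pick $l\in J\setminus W$ between them. Then $|\mu_{k'l}(W)|\leq\e$ and $|\mu_{kl}(W)|>2\e$. So the rows of $(\mu_{kl}(W))$ indexed by $W$ are $\e$-separated, a contradiction.
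\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Assume that $\norm\theta\leq1$, and let $\theta^j$ be the restriction of $\theta$ to the factor $\cQ(A_j)$. For each $j$ choose positive elements $z_k^j\in A_j$ of norm $1$, supported on disjoint intervals, and put $z^j_R=\sum_{k\in R}z^j_k$.

Apply Lemma~\ref{lem:dim} successively, for each $j$ and for each way of separating one factor $\cQ(B_i)$ from the others. After passing to subsequences, we obtain separable unital subalgebras $E_i\subseteq\cQ(B_i)$ with the following property: a product functional kills every $\theta^j(z^j_R)$ as soon as two of its factors vanish on the corresponding algebras $E_i$.

Let $\varphi_i$ and $\psi_i$ be states of $\cQ(B_i)$ which agree on $E_i$, and let $y=\theta^j(z^j_R)$. Expand $\bigotimes_i(\psi_i+(\varphi_i-\psi_i))$ and discard the terms that contain two differences. Since $y\geq0$, we obtain
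\begin{equation}\label{eq:cross}
(\varphi_1\otimes\cdots\otimes\varphi_n)(y)\leq\sum_{i\leq n}(\psi_1\otimes\cdots\otimes\varphi_i\otimes\cdots\otimes\psi_n)(y).
\end{equation}

For each $i$ choose a countable set $\Psi_i$ of states of $\cQ(B_i)$ whose restrictions are dense in the state space of $E_i$. For $\psi\in\prod_{l\neq i}\Psi_l$, slicing $\theta^j$ by $\psi$ gives a positive map $\theta^{j,i,\psi}\colon\cQ(A_j)\to\cQ(B_i)$. Let $g^{j,i,\psi}$ be the function that Proposition~\ref{prop:g} associates with it. There are countably many of these maps. By diagonalising, we may assume that
\[
\theta^{j,i,\psi}(z^j_R)=\pi\Big(\sum_{k\in R}g^{j,i,\psi}(z_k^j)\Big)\quad\text{for all }j,i,\psi\text{ and }R.
\]

Now choose $k_1<k_2<\cdots$ and $a_1<a_1'<a_2<a_2'<\cdots$ recursively, as follows. For $j\equiv t\pmod m$, for every $i$, and for the first $t$ tuples $\psi$, the element $g^{j,i,\psi}(z^j_{k_t})$ is to be within $2^{-t}$ of an element of $B_i$ supported on $(a_t,a_t']$. This is possible because the sequences involved are null. Let $(f^i_s)$ be the approximate identity of $B_i$, and put
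\[
x_j=\pi\Big(\sum_{t\equiv j}z^j_{k_t}\Big),\qquad b_{j,i}=\pi\Big(\sum_{t\equiv j}(f^i_{a_t'}-f^i_{a_t})\Big).
\]
Each $x_j$ is positive of norm $1$. For fixed $i$ the elements $b_{j,i}$ are pairwise orthogonal, and $b_{j,i}\,\theta^{j,i,\psi}(x_j)=\theta^{j,i,\psi}(x_j)$ for all $\psi$.

Fix $j$, and let $\varphi_i$ be states with $\varphi_i(b_{j,i})=0$ for all $i$. With $y=\theta^j(x_j)$, the right-hand side of \eqref{eq:cross} vanishes whenever each $\psi_l$ lies in $\Psi_l$. By continuity it also vanishes when each $\psi_l$ lies in the weak$^*$ closure of $\Psi_l$. That closure contains a state which agrees with $\varphi_l$ on $E_l$. Therefore
\begin{equation}\label{eq:zero}
(\varphi_1\otimes\cdots\otimes\varphi_n)(\theta^j(x_j))=0.
\end{equation}

Represent each $\cQ(B_i)$ faithfully on a Hilbert space $H_i$. Let $p_{j,i}$ be the range projection of $b_{j,i}$, and put $P_j=\bigotimes_i(1-p_{j,i})$. The element $y_0=\theta(x_1\otimes\cdots\otimes x_m)$ satisfies $0\leq y_0\leq\theta^j(x_j)$ for every $j$. By \eqref{eq:zero}, it kills every product vector in the range of $P_j$. So $y_0P_j=0$.

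Decompose each $H_i$ into the ranges of $p_{1,i},\dots,p_{m,i}$ and their common complement. A tensor product of $n$ such pieces involves at most $n<m$ values of $j$, so it lies in the range of some $P_j$. Hence $y_0=0$.
\end{proof}

Our arguments leave two natural problems open. Positivity enters through the inequalities \eqref{eq:two}, and we have no substitute for them for general operators.

\begin{question}
Does $\OCA$ imply that every bounded linear map between coronas of separable \cstar-algebras is the sum of a Borel map and a singular map?
\end{question}

For a map into a tensor product, Theorem~\ref{thm:main} decomposes every slice. We have not shown that the Borel parts of the slices assemble into a map with values in the minimal tensor product.

\begin{question}
Does Theorem~\ref{thm:main} remain true when the target is a minimal tensor product of finitely many coronas?
\end{question}

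\end{document}
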